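# A Lubin–Tate lemma for the modular equation at height two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhu found an explicit equation for the moduli of order-$p$ subgroups of the universal deformation of a height 2 formal group. We give a short local proof by successive approximation, without elliptic curves or modular forms. The proof shows that Zhu's polynomial can be replaced by any polynomial of the same shape, for instance $\alpha^{p+1}-h\alpha+p$. It determines the total power operation at the same time, so it also yields Zhu's presentation of the Dyer–Lashof algebra.

## 1. Introduction

Fix a prime $p$, and let $W=W(\overline{\mathbb F}_p)$, with Frobenius automorphism $F$. Let $A_0$ be the Lubin–Tate ring of a height 2 formal group over $\overline{\mathbb F}_p$. Let $A_m$ be the $A_0$-algebra classifying subgroups of order $p^m$ of the universal deformation.

**Theorem 1** (Zhu [Z19, Theorem 1.3]). *There is a parameter $h$ with $A_0=W[[h]]$ and an isomorphism of $A_0$-algebras $A_1\cong W[[h,\alpha]]/(w(h,\alpha))$, where*
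$$w(h,\alpha)=(\alpha-p)\bigl(\alpha+(-1)^p\bigr)^p-\bigl(h-p^2+(-1)^p\bigr)\alpha .$$

The choice of $h$ is part of the theorem, as it is in Zhu's proof. Section 5 shows that this is unavoidable.

### Previous work

Deligne and Rapoport [DR, VI.6] showed that $A_1\cong W[[x,y]]/(xy-p)$, a description that does not specify the subring $A_0$. Modulo $p$, the extension $A_0\subset A_1$ is described by the Kronecker congruence [KM, 13.4.7]. Rezk [R12] used this to present the Dyer–Lashof algebra modulo $p$. Integral formulas were obtained by Rezk [R08] for $p=2$, by Zhu [Z14] for $p=3$, and by Zhu [Z19] for all $p$.

The only earlier proof of Theorem 1 that I know is Zhu's, and it is global. It passes to a modular curve with auxiliary level structure by the Serre–Tate theorem, and normalizes a coordinate using isogenies of Tate curves. It then determines the coefficients by comparing $q$-expansions and transporting functions between a supersingular neighbourhood and the cusps.

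### What is new

We prove a stronger statement by a local argument. Let $\psi\colon A_0\to A_1$ be the $F$-semilinear homomorphism classifying the quotient by the universal subgroup.

**Theorem 2.** *Let $\pi\in p\mathbb Z_p^\times$. Let $P\in\mathbb Z_p[T]$ be any monic polynomial of degree $p$ with $P(0)=0$ and $P\equiv T^p \pmod p$. Then there are $h\in A_0$ and $\alpha\in A_1$ such that $A_0=W[[h]]$ and*
$$A_1=W[[h,\alpha]]\big/\bigl(\alpha P(\alpha)-h\alpha+\pi\bigr),\qquad \psi(h)=\alpha+P\bigl(h-P(\alpha)\bigr).$$

*Theorem 2 implies Theorem 1.* Zhu's polynomial $w$ is monic of degree $p+1$ in $\alpha$. Its constant term is $(-1)^{p+1}p$, its linear coefficient is $-h$, and its other coefficients are integers. It reduces to $\alpha^{p+1}-h\alpha$ modulo $p$. Thus $w=\alpha P(\alpha)-h\alpha+\pi$ for a pair $(P,\pi)$ as in Theorem 2. ∎

Taking $P=T^p$ and $\pi=p$ instead gives, at every prime, the simpler model
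$$\alpha^{p+1}-h\alpha+p=0,\qquad \psi(h)=\alpha+(h-\alpha^p)^p .$$

The idea is to split the modular equation into two equations,
$$h=P(\alpha)+\bar\alpha,\qquad \alpha\bar\alpha=\pi, \tag{1}$$
where the bar comes from the dual isogeny. For any $h$, the first equation determines $\alpha$. The Frobenius congruence then forces the second equation to hold up to a unit. We correct $h$, one order at a time, until that unit is $1$.

This is modelled on Lubin and Tate's lemma that all power series congruent to $T^p$ modulo $p$ and to $\pi T$ modulo $T^2$ are conjugate [LT65]. The use of the dual isogeny over $\mathbb F_{p^2}$ follows [R12] and [Z19]. Lemma 3 below is classical in substance, and we prove it for completeness. The new argument is Section 3.

Sections 2 and 3 contain the whole proof of Theorems 1 and 2. Section 4 derives Zhu's topological results.

## 2. The dual isogeny

By Lazard's classification [L], we may take the formal group to be the Honda law $\mathbb H$. It is defined over $\mathbb F_p$ and has $[p](T)=T^{p^2}$. A *deformation* is a formal group law, over a complete Noetherian local ring, that reduces to $\mathbb H$. A *$\star$-isomorphism* is an isomorphism that reduces to the identity. We use two foundational results.

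* **Deformations** [LT66, Theorem 3.1]. There is a deformation $G$ over $R_0=\mathbb Z_p[[u]]$ such that every deformation is uniquely $\star$-isomorphic to the specialization of $G$ at a unique value of $u$ in the maximal ideal. We call this value its *parameter*.

* **Subgroups** ([S97], especially Theorem 42, and [TO, §1]). The subgroups of order $p^m$ of $G$ are classified by a local $R_0$-algebra $R_m$ with residue field $\mathbb F_p$, free of rank $1+p+\dots+p^m$. A subgroup of order $p$ is killed by $p$. It is the kernel of a homomorphism of deformations reducing to $T^p$, through which every homomorphism killing the subgroup factors uniquely.

Thus $A_0=W[[u]]$ and $A_m=A_0\otimes_{R_0}R_m$. The ring $R_1$ classifies homomorphisms of deformations $f\colon G_1\to G_2$ that reduce to $T^p$, up to $\star$-isomorphism of source and target.

Given such an $f$, write $[p]_{G_1}=g\circ f$. Then $g\colon G_2\to G_1$ also reduces to $T^p$. Moreover $f\circ g=[p]_{G_2}$, because $f\circ g\circ f=[p]_{G_2}\circ f$. So $f\mapsto g$ defines an involution $\sigma$ of $R_1$. The homomorphism $\psi$ is $F$ on $W$ and sends $u$ to $\sigma(u)$.

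We work over $\mathcal O=W(\mathbb F_{p^2})$. Put
$$A=\mathcal O[[u]]\subset A_0,\qquad B=\mathcal O\otimes_{\mathbb Z_p}R_1\subset A_1 .$$
Then $B$ is a complete local ring with residue field $\mathbb F_{p^2}$, free of rank $p+1$ over $A$. Write $\mathfrak m$ for its maximal ideal and $b\mapsto\bar b$ for its involution $F\otimes\sigma$. We have $\psi(a)=\bar a$ for $a\in A$.

**Lemma 3.** *The ring $B$ is regular of dimension 2, and it contains an element $x$ such that:*

* *(a) $x\bar x\in pB^\times$;*
* *(b) $\bar a\equiv a^p\pmod{xB}$ for all $a\in A$;*
* *(c) $\mathfrak m=(x,\bar x)=(u,\bar u)$.*

*Proof.* Let $f\colon G\to G'$ be the universal homomorphism over $R_1$, and let $g$ be as above. The parameters of $G$ and $G'$ are $u$ and $\bar u$. Put $x=f'(0)$ and $y=g'(0)$, so that $xy=p$. Since $\sigma$ carries $f$ to $g$ up to $\star$-isomorphisms, $\bar x$ is a unit multiple of $y$. This proves (a).

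Modulo $x$ we are in characteristic $p$ and $f'(0)=0$, so $f$ factors through Frobenius. That is, $f(T)=\varphi(T^p)$, where $\varphi\colon G^{(p)}\to G'$ is a $\star$-isomorphism. The Frobenius twist $G^{(p)}$ has parameter $u^p$, so $\bar u\equiv u^p \pmod x$. The continuous ring homomorphisms $a\mapsto\bar a$ and $a\mapsto a^p$ from $A$ to $B/xB$ therefore agree on $u$. They also agree on $\mathcal O$, which proves (b).

Modulo $(x,y)$, part (b) and its conjugate give $u=\bar u^p=u^{p^2}$, so $u=0$. Hence $(G,\ker f)$ becomes $\mathbb H$ with the subgroup $T^p=0$. This pair is defined over $\mathbb F_p$, so its classifying map $R_1\to R_1/(x,y)$ factors through $\mathbb F_p$. Thus $\mathfrak m=(x,y)$. Since $B$ is finite free over $A$, it has dimension 2 and is therefore regular.

Finally, consider the coefficient of $T^p$ in $[p]_G=g\circ f$. It lies in $(p,u)$, because $[p]_G\in R_0[[T]]$ reduces to $T^{p^2}$. It is congruent to $y$ modulo $\mathfrak m^2$, because $f\equiv T^p\pmod{\mathfrak m}$. As $p=xy\in\mathfrak m^2$, we obtain $y\in uB+\mathfrak m^2$. Conjugating gives $x\in\bar uB+\mathfrak m^2$. Nakayama's lemma gives $\mathfrak m=(u,\bar u)$. ∎

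## 3. Proof of Theorem 2

We look for $h$ in $uA^\times$. For every such $h$ we have $A=\mathcal O[[h]]$. By Lemma 3, the graded ring $\bigoplus_n\mathfrak m^n/\mathfrak m^{n+1}$ is the polynomial ring over $\mathbb F_{p^2}$ on the classes of $h$ and $\bar h$, and $\pi\in\mathfrak m^2\setminus\mathfrak m^3$. Hence
$$\pi b\in\mathfrak m^{n+2}\ \Longrightarrow\ b\in\mathfrak m^n. \tag{2}$$
Since the linear coefficient of $P$ lies in $\mathfrak m$, we also have
$$P(z)-P(z')\in(z-z')\,\mathfrak m\qquad\text{for } z,z'\in\mathfrak m. \tag{3}$$

### Step 1. The first equation determines $\alpha$

Let $h\in uA^\times$. By (3), the map $z\mapsto\bar h-P(\bar z)$ is a contraction of $\mathfrak m$. Its unique fixed point $\alpha=\alpha(h)$ satisfies
$$\bar h=P(\bar\alpha)+\alpha,\qquad h=P(\alpha)+\bar\alpha. \tag{4}$$
In particular $\alpha\equiv\bar h\pmod{\mathfrak m^2}$. Furthermore, for $h'\in uA^\times$,
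$$h'\equiv h \pmod{\mathfrak m^n}\ \Longrightarrow\ \alpha(h')-\alpha(h)\equiv\bar h'-\bar h\pmod{\mathfrak m^{n+1}}. \tag{5}$$
Indeed, by (3) and (4), the difference $d=\alpha(h')-\alpha(h)$ satisfies $d-(\bar h'-\bar h)\in\bar d\,\mathfrak m$. This forces $d\in\mathfrak m^n$, and (5) follows.

### Step 2. The second equation holds up to a unit

Modulo $x$ we have $p=0$ and $P(T)=T^p$. So (4) and Lemma 3(b) give
$$\bar\alpha^p+\alpha\equiv\bar h\equiv h^p\equiv\alpha^{p^2}+\bar\alpha^p \pmod x .$$
Thus $x$ divides $\alpha(1-\alpha^{p^2-1})$, and hence divides $\alpha$. Since $\alpha\notin\mathfrak m^2$, it is a unit multiple of $x$. By Lemma 3(a),
$$\alpha\bar\alpha=\pi\,\nu(h)$$
for a unit $\nu(h)\in B^\times$, which is fixed by the involution. Note that
$$\pi\,\nu(h)\equiv h\bar h\pmod{\mathfrak m^3}. \tag{6}$$

### Step 3. Making the unit equal to 1

The residue of $\nu(u)$ is fixed by Frobenius, so it lies in $\mathbb F_p^\times$. The norm and trace from $\mathbb F_{p^2}$ to $\mathbb F_p$ are surjective. We may therefore choose $\lambda,\theta\in\mathcal O$ with
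$$\lambda\bar\lambda\,\nu(u)\equiv1,\qquad \theta+\bar\theta\equiv1\pmod{\mathfrak m}.$$
By (6) and (2), the element $h_1=\lambda u$ satisfies $\nu(h_1)\equiv1\pmod{\mathfrak m}$.

Suppose that $h=h_n$ satisfies $\nu(h)=1+b$ with $b\in\mathfrak m^n$, where $n\ge1$. Write
$$b\equiv\sum_{i+j=n}b_{ij}\,h^i\bar h^j\pmod{\mathfrak m^{n+1}},\qquad b_{ij}\in\mathcal O .$$
Since $\bar b=b$, we have $b_{ji}\equiv\bar b_{ij}\pmod p$. Put
$$c=\sum_{\substack{i+j=n\\ i>j}}b_{ij}\,\pi^jh^{i-j}\;+\;\theta\, b_{n/2,\,n/2}\,\pi^{n/2},$$
omitting the last term if $n$ is odd. Then $c$ lies in $A\cap\mathfrak m^n$. By (6) we have $h\bar h\equiv\pi\pmod{\mathfrak m^3}$, so
$$c+\bar c\equiv b\pmod{\mathfrak m^{n+1}}.$$

Set $h_{n+1}=h(1-c)\in uA^\times$. By (5),
$$\alpha(h_{n+1})\equiv\alpha(h)-\bar h\bar c\equiv\alpha(h)(1-\bar c)\pmod{\mathfrak m^{n+2}}.$$
Multiplying this by its conjugate gives a congruence modulo $\mathfrak m^{n+3}$. Cancelling $\pi$ by (2), we obtain
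$$\nu(h_{n+1})\equiv(1+b)(1-c)(1-\bar c)\equiv1\pmod{\mathfrak m^{n+1}}.$$

The correction $c$ at stage $n$ lies in $(p,u)^{\lceil n/2\rceil}A$. Hence the $h_n$ converge to some $h\in uA^\times$. By (5), the $\alpha(h_n)$ converge to $\alpha=\alpha(h)$. So $\alpha\bar\alpha=\pi$, and both equations (1) hold.

### Step 4. The presentation

From (1) and (4),
$$\alpha P(\alpha)-h\alpha+\pi=0,\qquad \psi(h)=\bar h=\alpha+P\bigl(h-P(\alpha)\bigr).$$
Since $\alpha\equiv\bar h\pmod{\mathfrak m^2}$, we have $\mathfrak m=(h,\alpha)$. So $\alpha$ generates the Artinian local ring $B/(p,h)$ as an $\mathbb F_{p^2}$-algebra, and $B=A[\alpha]$ by Nakayama's lemma. The map
$$A[T]\big/\bigl(TP(T)-hT+\pi\bigr)\longrightarrow B,\qquad T\mapsto\alpha,$$
is thus a surjection between free $A$-modules of rank $p+1$. It is therefore an isomorphism.

Now extend scalars to $A_0=W[[h]]$. The polynomial is distinguished, so by Weierstrass division the quotients of $A_0[T]$ and $A_0[[T]]$ by it agree. This proves Theorem 2, and with it Theorem 1. ∎

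## 4. Power operations

We now recover [Z19, Theorems 1.7 and 1.8, Proposition 1.9]. Given Theorem 2, the calculations are formal, and they follow [R08] and [Z19, §4].

Let $E$ be the Morava E-theory with $E^0=A_0$. We use the following general facts, which do not depend on a choice of parameter.

* There is an isomorphism $E^0(B\Sigma_p)/I\cong A_1$, where $I$ is the transfer ideal [S98, Theorem 1.1]. Under it, the additive total power operation on $E^0$ is $\psi$ ([AHS]; [R09, Theorem B]).

* The Dyer–Lashof algebra is $\Gamma=\bigoplus_m\Gamma[m]$, with $\Gamma[m]=\operatorname{Hom}_{A_0}(A_m,A_0)$. Its multiplication is dual to composition of isogenies [R09].

* The ring $\Gamma$ is generated by $A_0$ and $\Gamma[1]$ ([R17]; at height 2, also [R12]).

Take any $P,\pi,h,\alpha$ as in Section 3, and write $TP(T)-hT+\pi=\sum_{i=0}^{p+1}w_iT^i$. Let $Q_0,\dots,Q_p\in\Gamma[1]$ be the basis dual to $1,\alpha,\dots,\alpha^p$. On $\pi_0$ of a $K(2)$-local commutative $E$-algebra, the total power operation is then $\psi(z)=\sum_iQ_i(z)\alpha^i$.

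For $\tau\ge1$, define
$$d_{i,\tau}=\sum_{k=1}^{\tau}(-1)^kw_0^{\tau-k}\sum_{\substack{m_1+\dots+m_k=\tau+i\\ 1\le m_1,\dots,m_k\le p+1\\ m_k\ge i+1}}w_{m_1}\cdots w_{m_k}.$$

**Corollary 4.** *The total power operation satisfies*
$$\psi(h)=\alpha+\sum_{i=0}^p\alpha^i\sum_{\tau=1}^pw_{\tau+1}d_{i,\tau},\qquad Q_0(h)\equiv h^p\pmod p. \tag{7}$$
*The ring $\Gamma$ is generated over $A_0$ by $Q_0,\dots,Q_p$, subject only to the commutation relations*
$$Q_k\,a=\sum_{j=0}^p\bigl\langle Q_k,\psi(a)\alpha^j\bigr\rangle\,Q_j\qquad(a\in A_0,\ 0\le k\le p) \tag{8}$$
*and the Adem relations*
$$Q_kQ_0=-\sum_{j=1}^{p-k}w_0^jQ_{k+j}Q_j-\sum_{j=1}^p\sum_{i=0}^{j-1}w_0^i\,d_{k,j-i}\,Q_iQ_j\qquad(1\le k\le p). \tag{9}$$
*Here $\langle Q_k,b\rangle$ denotes the coefficient of $\alpha^k$ in $b\in A_1$.*

*Proof.* We first show that
$$\bar\alpha^\tau=\sum_{i=0}^pd_{i,\tau}\alpha^i. \tag{10}$$
For $\tau=1$ this says $\bar\alpha=-\sum_iw_{i+1}\alpha^i$, which is the first equation in (1). Separating the terms with $m_k\ge i+2$ from those with $m_k=i+1$ gives
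$$d_{i,\tau+1}=w_0\,d_{i+1,\tau}-w_{i+1}\,d_{0,\tau},\qquad d_{p+1,\tau}=0 .$$
Multiplying (10) by $\bar\alpha$ and using $\alpha\bar\alpha=w_0$ gives the same recursion. This proves (10) by induction.

Substituting (10) into $\psi(h)=\alpha+P(\bar\alpha)$ gives the formula in (7). Reducing $\psi(h)=\alpha+P(h-P(\alpha))$ in $A_1/(\alpha)=A_0/(p)$ gives the congruence. Relation (8) expresses the identity $\psi(az)=\psi(a)\psi(z)$.

For (9), let $\nabla\colon A_2\to A_1\otimes_{\psi,A_0}A_1$ represent composition of isogenies. The functional $Q_iQ_j$ sends $a\in A_2$ to the coefficient of $\alpha^i\otimes\alpha^j$ in $\nabla(a)$. The composable pair $(f,g)$ of Section 2 is classified by an $A_0$-algebra map
$$\mu\colon A_1\otimes_{\psi,A_0}A_1\to A_1,\qquad \alpha^i\otimes\alpha^j\mapsto\alpha^i\bar\alpha^j .$$
The composite $\mu\nabla$ classifies $\ker(g\circ f)=G[p]$. This subgroup is defined over $A_0$, so $\mu\nabla$ takes values in $A_0$. Hence
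$$\sum_{i,j}\langle Q_k,\alpha^i\bar\alpha^j\rangle\,Q_iQ_j=0\qquad(1\le k\le p).$$
Now $\alpha^i\bar\alpha^j$ equals $w_0^j\alpha^{i-j}$ if $i\ge j$, and $w_0^i\bar\alpha^{j-i}$ if $i<j$. Together with (10), this gives (9).

Let $\Gamma'$ be the graded ring presented by (8) and (9). It surjects onto $\Gamma$. Each word on the right of (9) ends in some $Q_j$ with $j\ge1$, so induction on $m$ gives
$$\Gamma'[m]=A_0Q_0^m+\sum_{j=1}^p\Gamma'[m-1]\,Q_j .$$
Thus $\Gamma'[m]$ is spanned over $A_0$ by $1+p+\dots+p^m$ elements. It surjects onto $\Gamma[m]$, which is free of that rank. Therefore $\Gamma'\cong\Gamma$. ∎

### The closed forms for Zhu's polynomial

The relations (8) are the continuous extension of the cases $a\in W$ and $a=h$. For $a\in W$ they read $Q_ka=F(a)Q_k$. It remains to expand the case $a=h$, and the Cartan formulas, for the polynomial of Theorem 1.

Put $\varepsilon=(-1)^p$, $\beta=\alpha+\varepsilon$, $r=h-p^2+\varepsilon$ and $s=p+\varepsilon$. Then $\psi(zz')=\psi(z)\psi(z')=\sum_{n=0}^{2p}e_n\beta^n$, where
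$$e_n=\sum_{m=n}^{2p}(-\varepsilon)^{m-n}\binom mn\sum_{\substack{i+j=m\\0\le i,j\le p}}Q_i(z)Q_j(z').$$
The equation $w=0$ reads $(\beta-s)\beta^p=r(\beta-\varepsilon)$. It gives
$$\beta^{p+m}=s^m\beta^p+r(\beta-\varepsilon)\sum_{l=0}^{m-1}s^{m-1-l}\beta^l\qquad(1\le m\le p).$$
Collecting terms, we find $\psi(zz')=\sum_{j=0}^p\gamma_j\beta^j$, with
$$\begin{aligned}
\gamma_0&=e_0-\varepsilon r\sum_{m=0}^{p-1}s^me_{p+m+1},\\
\gamma_j&=e_j+rs^{p-j}e_{2p}+r\sum_{m=0}^{p-j-1}s^m\bigl(e_{p+j+m}-\varepsilon\, e_{p+j+m+1}\bigr)\qquad(0<j<p),\\
\gamma_p&=e_p+re_{2p}+\sum_{m=1}^ps^me_{p+m}.
\end{aligned}$$
Therefore
$$Q_k(zz')=\sum_{j=k}^p\varepsilon^{j-k}\binom jk\gamma_j .$$
These are Zhu's Cartan formulas. The same calculation expands (8) for $a=h$: take $z=h$, read off $Q_i(h)$ from (7), and write $Q_j$ in place of $Q_j(z')$. The result is Zhu's commutation relation for $Q_kh$.

## 5. Two remarks on the parameters

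Neither remark is used above.

**The parameter $h$ must be chosen.** The equation of Theorem 2 cannot hold both for our $h$ and for $h+p$. Suppose that some $\alpha'\in A_1$ satisfies
$$\alpha'\bigl(h+p-P(\alpha')\bigr)=\pi=\alpha\bar\alpha .$$
Both factors on the left lie in the maximal ideal $\mathfrak n=(\alpha,\bar\alpha)$ of the regular ring $A_1$. The second is congruent to $\bar\alpha$ modulo $\mathfrak n^2$. By unique factorization, the factors are $\alpha v$ and $\bar\alpha v^{-1}$ for a unit $v$. Hence
$$p=P(\alpha v)-P(\alpha)+\bar\alpha(v^{-1}-1).$$
Modulo $\bar\alpha$ this says $\alpha^p(v-1)^p=0$, so $v\equiv1\pmod{\bar\alpha}$. The right side then lies in $\bar\alpha^2A_1+\mathfrak n^3$. This is impossible, because $p$ is a unit multiple of $\alpha\bar\alpha$.

**The parameters have the same meaning as Zhu's.** By the last paragraph of the proof of Lemma 3, $h$ agrees modulo $p$, up to a unit, with the coefficient of $T^p$ in $[p]_G$. That coefficient is the Hasse invariant.

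Also, $\alpha$ is the norm of a coordinate on $G$. To see this, embed $A_1$ in $A_0[[z]]/([p](z)/z)$ by classifying the subgroup generated by $z$. We may take $f(T)=\prod_{i=0}^{p-1}(T+_G[i]z)$, so that $x=\prod_{i=1}^{p-1}[i](z)$. By Step 2 and Hensel's lemma, $\alpha=c^{p-1}x$ for some $c\in A_1^\times$. Write $c=v(z)$ with $v\in A_0[[T]]^\times$. The automorphisms $z\mapsto[i]z$, for $1\le i\le p-1$, fix $A_1$, so $v([i]z)=c$. The coordinate $t(T)=Tv(T)$ therefore satisfies $\prod_{i=1}^{p-1}t([i]z)=\alpha$.
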